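\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}

\title[Hurewicz fibrations that are not bundles]{Absolute neighbourhood retracts \\ and Hurewicz fibrations with three-manifold fibres \\ that are not bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55R05.  Secondary 54B15, 54C55, 55M20, 57M30, 57N20, 57N60.}

\keywords{Hurewicz fibration, Shchepin's conjecture, completely regular map, absolute neighbourhood retract, wild Cantor set, Borsuk-Ulam theorem.}


\begin{document}

\begin{abstract}
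A fibration of compact metric spaces whose fibres are all homeomorphic to one closed 3-manifold is a fibre bundle, provided that the base is locally path connected and finite-dimensional.  Shchepin conjectured that the dimension of the base is irrelevant.  We disprove this.  For every compact manifold $M$ of dimension at least three, for example the 3-sphere, we construct a Hurewicz fibration $M\times Q\to Q$ over the Hilbert cube $Q$ that has all its fibres homeomorphic to $M$ and is not locally trivial.  Some of the fibres contain wild Cantor sets, which move in such a way that a local trivialisation would force one of them into a hyperplane.  We obtain the homotopy lifting property for all parameter spaces by showing that the total space is an absolute neighbourhood retract.
\end{abstract}

\maketitle

\noindent
Consider a fibration of compact metric spaces with a locally path connected base, all of whose fibres are homeomorphic to the same closed $n$-manifold.  If the base is finite-dimensional, then the fibration is a fibre bundle.  This is due to Hamstrom and Dyer \cite{Hamstrom-Dyer} for $n=2$, to Hamstrom \cite{Hamstrom} for $n=3$ (given the Poincar\'e conjecture), and to Chapman and Ferry \cite{Chapman-Ferry} for $n\geq 5$.  Does the dimension of the base really matter?  Shchepin conjectured that for fibres of low dimension it does not: a Serre fibration\footnote{A \emph{Serre fibration} has the homotopy lifting property for finite polyhedra.  A \emph{Hurewicz fibration} has it for all topological spaces.} over a locally arcwise connected metric space should be locally trivial whenever all its fibres are homeomorphic to a fixed manifold of dimension at most four (see \cite{BCS2} and \cite{BCS3}).  We show that this fails already for the 3-sphere, and even for Hurewicz fibrations over the Hilbert cube $Q$.

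\begin{theorem}  \label{t:main}
Let $M$ be a compact topological manifold of dimension $n\geq 3$.  There is a continuous map $M\times Q\to Q$, as close as we like to the projection, such that:
\begin{enumerate}
\item[(i)]  it is a Hurewicz fibration,
\item[(ii)]  it is completely regular and all its fibres are homeomorphic to $M$,
\item[(iii)]  it is not locally trivial.
\end{enumerate}
\end{theorem}

The proof is assembled at the end of the paper from Propositions \ref{p:key}, \ref{p:fibres}, and \ref{p:not-trivial} and Theorem \ref{t:ANR}.

\begin{remark}  \label{r:context}
(a)  Shchepin's conjecture is known for $n=1$.  In its support, Brodsky, Chigogidze, and Shchepin proved the existence of local sections for $n=2$ and $n=3$, for fibrations of suitably locally connected compacta over an absolute neighbourhood retract \cite{BCS2}, \cite{BCS3}.  As they explain, the conjecture is restricted to low dimensions because of Dranishnikov's cell-like maps that raise dimension \cite{Dranishnikov1988}.  There are no such maps on 3-manifolds \cite{Kozlowski-Walsh}, so dimension three needs a different obstruction.  Toru\'nczyk and West \cite{Torunczyk-West} found a Hurewicz fibration that is not a bundle, but its fibres are Hilbert cubes.  We know of no earlier counterexample in dimension three.  Nor do we know of one, with compact manifold fibres of any finite dimension, that is a Hurewicz fibration over a locally contractible base.

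(b)  A map of compact metric spaces is \emph{completely regular} if for every point $x$ of the base and every $\epsilon>0$, the fibres over all points near $x$ are related to the fibre over $x$ by homeomorphisms that move points less than $\epsilon$.  By \cite{Dyer-Hamstrom} and the local contractibility of homeomorphism groups \cite{Edwards-Kirby}, it follows from (ii) that our map is a bundle over every finite-dimensional closed subset of $Q$.

(c)  Our strategy for (i) comes from L\'arusson's work on spaces of holomorphic maps \cite{Larusson}.  He extends a lifting property from finite polyhedra to arbitrary parameter spaces by reducing the question to whether certain spaces are absolute neighbourhood retracts, and settles that question simplex by simplex with the Dugundji-Lefschetz criterion.  Proposition \ref{p:key} and Theorem \ref{t:ANR} are our counterparts of these two steps.  For (ii) and (iii), we combine the constructions of wild Cantor sets due to Bing \cite{Bing} and Blankinship \cite{Blankinship} with Gromov's Borsuk-Ulam theorem for binary trees \cite{Gromov}.  Obstructions of Borsuk-Ulam type over infinite products were used earlier for fibrations with Hilbert cube fibres \cite{Torunczyk-West}, \cite{Dranishnikov1990}.
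\end{remark}

We realise $Q$ as the compact convex set $\prod_{j\geq 1}[0,2^{-j}]$ in $\ell_2$, so $\diam Q<1$.  All maps are continuous, and ANR stands for absolute neighbourhood retract for metric spaces; see \cite{Hu} and \cite{vanMill}.  A surjection $q$ from a compact ANR $X$ onto a metric space $E$ is \emph{cell-like} if every set $q^{-1}(e)$ is contractible in each of its neighbourhoods in $X$.  The next theorem collects what we need to know about such maps.

\begin{theorem}  \label{t:cell-like}
Let $q:X\to E$ be a cell-like map from a compact ANR onto a metric space.
\begin{enumerate}
\item[(i)]  The space $E$ is locally $k$-connected for every $k$, and $q:q^{-1}(U)\to U$ is a weak homotopy equivalence for every open $U\subset E$.
\item[(ii)]  If $E$ is an ANR, then for every $\epsilon>0$, there are a map $r:E\to X$ and homotopies $q\circ r\simeq\id_E$ and $r\circ q\simeq\id_X$ whose tracks have diameter less than $\epsilon$, when measured in $E$.
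\item[(iii)]  If $E$ is an ANR, then $q\times\id_Q:X\times Q\to E\times Q$ is a uniform limit of homeomorphisms.
\end{enumerate}
\end{theorem}

For (i), see \cite{Dugundji} or \cite{Lacher}.  Part (ii) is due to Haver \cite{Haver}.  Part (iii) combines theorems of Chapman and Edwards \cite[Thms.~43.1 and 44.1]{Chapman}.

Our fibration will be a cell-like quotient of a trivial bundle.  Part (i) only gives information about maps from polyhedra into such a quotient.  The following observation reduces the lifting problem for all parameter spaces to a local property of the total space.

\begin{proposition}  \label{p:key}
Let $M$ be a compact manifold, $q:Q\times M\to E$ a cell-like map, and $p:E\to Q$ a map such that $p\circ q$ is the projection.  If $E$ is an ANR, then $p$ is a Hurewicz fibration.
\end{proposition}

\begin{proof}
Let $r_j$ be given by Theorem \ref{t:cell-like}(ii) with $\epsilon=2^{-j}$.  We get homotopies $r_j\simeq r_j\circ q\circ r_{j+1}\simeq r_{j+1}$, whose compositions with $q$ stay within $2^{1-j}$ of $\id_E$.  Concatenating them gives a map $r:E\times(0,1]\to Q\times M$ such that $q\circ r(\cdot,\tau)\to\id_E$ uniformly as $\tau\to 0$.  Let $\mu$ be the $M$-component of $r$, and define $\lambda:E\times Q\to E$ by
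\[ \lambda(e,p(e))=e, \qquad \lambda(e,x)=q\big(x,\mu(e,\lVert x-p(e)\rVert)\big) \quad\text{if } x\neq p(e). \]
Then $p(\lambda(e,x))=x$.

To see that $\lambda$ is continuous, let $(e_j,x_j)\to(e,p(e))$ with $\tau_j=\lVert x_j-p(e_j)\rVert>0$.  Since $q(r(e_j,\tau_j))\to e$, all limit points of the sequence $r(e_j,\tau_j)$ lie in $q^{-1}(e)\subset\{p(e)\}\times M$.  The sequence $(x_j,\mu(e_j,\tau_j))$ has the same limit points, so $\lambda(e_j,x_j)\to e$.

Now if $Y$ is any topological space, $H:Y\times[0,1]\to Q$ is a homotopy, and $h:Y\to E$ lifts $H(\cdot,0)$, then $(y,\tau)\mapsto\lambda(h(y),H(y,\tau))$ is a lifting of $H$ starting at $h$.
\end{proof}

We turn to the construction.  Let $\T=\R/\Z$ and let $\Delta$ be the closed unit disc.  The Whitehead curve in the solid torus $\T\times\Delta$ is a folded circle that reaches once around the torus and clasps itself.  Its preimage under the double covering $(\theta,z)\mapsto(2\theta,z)$ is a closed chain of two circles, which are interchanged by the half turn $\theta\mapsto\theta+\frac12$.  Let $\omega_0:\T\times\Delta\to\inte(\T\times\Delta)$ smoothly parametrise a thin tubular neighbourhood of one of them.  For $t\in\T$, let $\omega_t$ be $\omega_0$ followed by the rotation $\theta\mapsto\theta+t$.  We use two properties of this picture.
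\begin{enumerate}
\item[(W1)]  The images of $\omega_t$ and $\omega_{t+1/2}$ are disjoint.  The first coordinate of the core $\omega_0(\cdot,0)$ runs monotonically from $-a$ to $a$ and back, where $\frac14<a<\frac12$.  In particular, $\omega_t$ is nullhomotopic.
\item[(W2)]  If the interiors of the images of $\omega_t$ and $\omega_{t+1/2}$ are removed from $\T\times\Delta$, then each of the three boundary tori of what remains is $\pi_1$-injective.
\end{enumerate}
Property (W2) holds because what remains doubly covers the exterior of the Whitehead link.  That link is not split, so its exterior has $\pi_1$-injective boundary tori by the loop theorem.

Fix $n\geq 3$ and let $V=\T^{n-2}\times\Delta$, with the maximum metric.  We call copies of $V$ \emph{tori}.  A self-map $\gamma$ of $\T\times\Delta$ and a \emph{direction} $i\in\{1,\dots,n-2\}$ give a self-map $\gamma^i$ of $V$, which acts as $\gamma$ on the product of the $i$-th circle with $\Delta$, and as the identity on the other circles.  Given a sequence of directions $i_1,i_2,\dots$ (for $n=3$ there is only one), we set
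\[ e_s=\omega_{s_1}^{i_1}\circ\cdots\circ\omega_{s_N}^{i_N}, \qquad V_s=e_s(V), \qquad s\in\T^N. \]
If $s'$ properly extends $s$, then $V_{s'}\subset\inte V_s$.

A \emph{tree of height} $N$ is a nonempty set $b\subset\T^N$ with the following property.  If $s\in\T^j$, $0\leq j<N$, is an initial segment of an element of $b$, then exactly two extensions of $s$ in $\T^{j+1}$ are also initial segments of elements of $b$, and their last coordinates differ by $\frac12$.  Thus $b$ has $2^N$ elements, and by (W1), the tori $V_s$, $s\in b$, are mutually disjoint.  Let $B_N$ be the space of trees of height $N$.  Truncation makes $B_{N+1}$ a bundle over $B_N$ whose fibre is a product of $2^N$ circles, so $B_N$ is a closed connected smooth manifold of dimension $2^N-1$.  Note that a loop in $B_N$ may permute the tori.

Let $B$ be the inverse limit of the spaces $B_N$, and write $b_N$ for the image of $b\in B$ in $B_N$.  We say that $t\in\T^{\mathbb N}$ is a \emph{branch} of $b$, and write $t\in b$, if $t\vert N=(t_1,\dots,t_N)\in b_N$ for all $N$.  The branches of $b$ form a Cantor set.  Let
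\[ C=\{(b,t)\in B\times\T^{\mathbb N}:t\in b\}. \]
Both $B$ and $C$ are compact and metrisable.

The finite version of the next result is a case of Gromov's Borsuk-Ulam theorem; see \cite{Gromov} and \cite{Memarian}.  We include the short proof.

\begin{proposition}  \label{p:Borsuk-Ulam}
For every map $f:C\to\R$, there is $b\in B$ such that $f(b,\cdot)$ is constant.
\end{proposition}

\begin{proof}
Let $C_N=\{(b,s):b\in B_N,\ s\in b\}$, a covering space of $B_N$.  The real functions on $b$, modulo constants, form the fibre at $b$ of a vector bundle $\xi$ over $B_N$ of rank $2^N-1$.  Every map $f:C_N\to\R$ defines a section of $\xi$.

Locally on $B_N$, label the two extensions of each initial segment $s$ of length less than $N$ as $(s,\theta_s)$ and $(s,\theta_s+\frac12)$.  Let $\alpha_s(f)$ be the mean of $f$ over the elements of $b$ that start with the first, minus its mean over those that start with the second.  The $\theta_s$ are local coordinates on $B_N$, and the $\alpha_s$ are linear coordinates on the fibres of $\xi$.  For $f_0(b,t)=\sum_{j=1}^N\sin 2\pi t_j$, we have $\alpha_s(f_0)=2\sin 2\pi\theta_s$.  So the section defined by $f_0$ vanishes only at the tree $\{0,\frac12\}^N$, and does so transversely.  Hence the top Stiefel-Whitney class of $\xi$ is nonzero, and every section of $\xi$ has a zero.

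Now let $f:C\to\R$.  Continue each $b\in B_N$ to the point $\hat b\in B$ with $\hat b_{N+j}=b\times\{0,\frac12\}^j$, and apply the above to $(b,s)\mapsto f(\hat b,(s,0,0,\dots))$.  We get $b^N\in B$ such that every branch of $b^N$ shares its first $N$ coordinates with a branch at which $f(b^N,\cdot)$ takes one fixed value.  By uniform continuity, the oscillation of $f(b^N,\cdot)$ tends to $0$.  Let a subsequence of $(b^N)$ converge to $b$.  Each branch of $b$ is a limit of branches of the trees in the subsequence, so $f(b,\cdot)$ is constant.
\end{proof}

For $n=3$, the following is Bing's shrinking argument \cite{Bing}, in the form given to it by Ancel and Starbird \cite{Ancel-Starbird}.  Our chain differs from Bing's by a twist, so we give the details.  The use of several directions goes back to Blankinship \cite{Blankinship}.

\begin{proposition}  \label{p:shrink}
For every $\delta>0$, there is a finite sequence of directions $i_1,\dots,i_N$, in which every direction occurs, with the following property.  For every $b\in B_N$, there is a homeomorphism $g$ of $V$, fixed on $\partial V$, such that $\diam g(V_s)<\delta$ for all $s\in b$.
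\end{proposition}

\begin{proof}
Since $B_N$ is connected, the isotopy extension theorem shows that it suffices to consider $b=\{0,\frac12\}^N$.  All homeomorphisms of $V$ in this proof are fixed on $\partial V$.

First let $n=3$.  Let $A$ and $A'$ be disjoint closed subsets of $V$, and let $e:V\to V$ be an embedding.  Say that $e$ has \emph{index} $0$ if $e(\T\times\{0\})$ misses $A$ or misses $A'$.  Say that it has \emph{index} $k\geq 1$ if $\T$ can be divided into $2k$ consecutive closed arcs $J_1,\dots,J_{2k}$ such that $e(J_j\times\{0\})$ misses $A$ for odd $j$ and misses $A'$ for even $j$.  Every embedding has some index.

Suppose that $e$ has index $k\geq 1$.  We claim that there is a homeomorphism $g$ of $V$ such that $e\circ g\circ\omega_0$ and $e\circ g\circ\omega_{1/2}$ have index $k-1$.  By (W1), the cores of $\omega_0$ and $\omega_{1/2}$ lie over the arcs $[-a,a]$ and $[\frac12-a,\frac12+a]$.  Choose an orientation-preserving homeomorphism $\psi$ of $\T$ that takes these arcs onto very slight enlargements of $J_1\cup\cdots\cup J_k$ and $J_{k+1}\cup\cdots\cup J_{2k}$, respectively.  Choose $g$ so that $g(\theta,z)=(\psi(\theta),cz)$ on the images of $\omega_0$ and $\omega_{1/2}$, where $c>0$ is very small.  This is possible since $\psi$ is isotopic to the identity.  The core of $g\circ\omega_0$ now stays close to $\T\times\{0\}$ and follows the arcs
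\[ J_1,J_2,\dots,J_{k-1},J_k,J_{k-1},\dots,J_2 \]
in this cyclic order, overshooting slightly at the two folds.  There are $2k-2$ arcs in this list, or a single arc if $k=1$.  Missing a closed set is an open condition, so $e\circ g\circ\omega_0$ has index $k-1$.  The same applies to $\omega_{1/2}$, and the claim is proved.

If $e$ has index $0$, then the same construction with $\psi=\id$ makes the whole images of $e\circ g\circ\omega_0$ and $e\circ g\circ\omega_{1/2}$ miss $A$ or miss $A'$.  Apply these steps to $e$, then inside the two new tori, and so on.  We conclude that for all large $m$, there is a homeomorphism $g$ of $V$ such that each torus $e(g(V_s))$, $s\in\{0,\frac12\}^m$, misses $A$ or misses $A'$.

Cover $V$ by finitely many closed sets of diameter less than $\delta/3$.  Treat the disjoint pairs $A,A'$ from this cover one after another, each time working inside the tori obtained so far.  In the end no torus meets two disjoint members of the cover, so every torus has diameter less than $\delta$.  This settles the case $n=3$.

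For general $n$, take $m\geq 1$ and $g$ as for $n=3$, and write $\gamma_s=g\circ\omega_{s_1}\circ\cdots\circ\omega_{s_m}$ for $s\in\{0,\frac12\}^m$.  Use the direction $1$ for $m$ steps, then the direction $2$ for $m$ steps, and so on.  Apply $g^1$, then $g^2$ inside each of the $2^m$ new tori, and so on.  This carries the tori of the final level onto the images of the maps
\[ \gamma^1_{s(1)}\circ\cdots\circ\gamma^{n-2}_{s(n-2)}, \qquad s(1),\dots,s(n-2)\in\{0,\tfrac12\}^m. \]
On such an image, the $i$-th circle coordinate varies by less than $\delta$, because it is confined by the $i$-th factor and left unchanged by the factors to its left.  The disc coordinate is confined by the first factor.
\end{proof}

Let $M$ be a compact $n$-manifold.  Choose a closed coordinate ball $D$ in the interior of $M$ and a smooth embedding $V\subset\inte D$.  We now fix an infinite sequence of directions, block by block.  Let $N_1=0$, and suppose that the first $N_r$ directions have been chosen.  The maps $e_s:V\to M$, $s\in\T^{N_r}$, are equicontinuous, so there is $\delta_r>0$ such that they take sets of diameter less than $\delta_r$ to sets of diameter less than $1/r$.  Append the directions that Proposition \ref{p:shrink} provides for $\delta_r$, and call the new length $N_{r+1}$.

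For $t\in\T^{\mathbb N}$, let $V_t=\bigcap_N V_{t\vert N}$.  For $b\in B$, let $K_b$ be the union of the mutually disjoint continua $V_t$, $t\in b$.  Embed $B$ in $Q$, and consider the compact set
\[ K=\{(b,y):b\in B,\ y\in K_b\}\subset Q\times M. \]
The map $\kappa:K\to C$ that takes $\{b\}\times V_t$ to $(b,t)$ is continuous.  Indeed, for each $N$, the compact set $\{(b,s,y):s\in b_N,\ y\in V_s\}$ projects injectively into $B\times M$, so $s$ depends continuously on $(b,y)$.

Let $E$ be the compact metrisable space obtained by attaching $Q\times M$ to $C$ along $\kappa$.  Let $q:Q\times M\to E$ be the quotient map, and let $p:E\to Q$ be induced by the projection.  Thus $q$ collapses each set $\{b\}\times V_t$ to the point $(b,t)\in C$ and maps the complement of $K$ homeomorphically onto $E\setminus C$.  We write $E_x=p^{-1}(x)$ and $q_x=q(x,\cdot):M\to E_x$, and fix a metric on $E$.

The map $q$ is cell-like.  Namely, by (W1), $\omega_t^i$ kills the $i$-th generator of $\pi_1(V)=\Z^{n-2}$ and fixes the others.  Every direction occurs in every block and $V$ is aspherical, so $V_{t\vert N_{r+1}}$ is contractible in $V_{t\vert N_r}$.

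If $(b^j,t^j)\to(b,t)$ in $C$, then the sets $\{b^j\}\times V_{t^j\vert j}$ eventually lie in any given neighbourhood of $\{b\}\times V_t$.  Since $C$ is compact, it follows that
\begin{equation}  \label{e:small}
\sup\{\diam q_b(V_s):b\in B,\ s\in b_N\}\to 0 \quad\text{as } N\to\infty.
\end{equation}

\begin{proposition}  \label{p:fibres}
For every $x\in Q$, the map $q_x:M\to E_x$ is a uniform limit of homeomorphisms.  Hence all the fibres of $p$ are homeomorphic to $M$, and $p$ is completely regular.
\end{proposition}

\begin{proof}
If $x\notin B$, then $q_x$ is itself a homeomorphism.  Let $b\in B$ and $r\geq 1$.  For each $s\in b_{N_r}$, the continuations of $s$ in $b_{N_{r+1}}$ form a tree, for which Proposition \ref{p:shrink} gives a homeomorphism $g_s$ of $V$.  Let $h$ be the homeomorphism of $M$ that equals $e_s\circ g_s\circ e_s^{-1}$ on each $V_s$ and is the identity elsewhere.  Then $\diam h(V_t)<1/r$ for all $t\in b$.  By \eqref{e:small}, $q_b\circ h$ is as close as we like to $q_b$ when $r$ is large.  By Bing's shrinking criterion \cite[Sec.~5]{Daverman}, these two properties imply that $q_b$ is a uniform limit of homeomorphisms.

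If $x'$ is near $x$, then $q_{x'}$ is within $\epsilon$ of $q_x$ as a map into $E$.  Choose homeomorphisms $h:M\to E_x$ and $h':M\to E_{x'}$ within $\epsilon$ of $q_x$ and $q_{x'}$.  Then $h'\circ h^{-1}$ moves points less than $3\epsilon$.
\end{proof}

Next we show that these homeomorphisms cannot be chosen to depend continuously on $x$, even locally.

\begin{proposition}  \label{p:not-trivial}
The map $p$ is not trivial over any neighbourhood of any point of $B$.
\end{proposition}

\begin{proof}
Suppose that $p$ is trivial near $b^*\in B$, and let $t^*\in b^*$.  By Proposition \ref{p:fibres}, the boundary of the manifold $E_{b^*}$ is $q_{b^*}(\partial M)$, so $(b^*,t^*)$ is an interior point.  Hence there are an open neighbourhood $G$ of $(b^*,t^*)$ in $E$ and a map $u=(u_1,\dots,u_n):G\to\R^n$ whose restriction to each set $G\cap E_x$ is an open embedding.

Let $s=t^*\vert N$, with $N$ so large that $q_b(V_s)\subset G$ whenever $b\in B$ and $b_N=b^*_N$.  For $b'\in B$, let $\beta(b')\in B$ be obtained from $b^*$ by replacing the branches that start with $s$ by the sequences $(s,t')$, $t'\in b'$.  Apply Proposition \ref{p:Borsuk-Ulam} to the function
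\[ (b',t')\mapsto u_1\big(\beta(b'),(s,t')\big). \]
We get $b\in B$ with $b_N=b^*_N$ such that $u_1$ is constant, say zero, on the Cantor set $Z=q_b(K_b\cap V_s)$.  From now on we work in the fibre $E_b$.  We use $u$ to identify the open set $q_b(\inte V_s)$ with an open subset of $\R^n$, so that $Z$ lies in the hyperplane $\{0\}\times\R^{n-1}$.

Take a point $(b,t)\in Z$ and an open box $O=I\times O'\subset q_b(\inte V_s)$ containing it, where $I\subset\R$ and $O'\subset\R^{n-1}$.  Write $Z\cap O=\{0\}\times Z'$.  Then $O\setminus Z$ is the union of the two open sets
\[ O\setminus\big((-\infty,0]\times Z'\big) \qquad\text{and}\qquad O\setminus\big([0,\infty)\times Z'\big). \]
Each is contractible, by first sliding along $I$.  Their intersection $I\times(O'\setminus Z')$ is connected, because a zero-dimensional set does not separate a box of dimension $n-1\geq 2$.  So $O\setminus Z$ is simply connected.

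For large $N'$, the torus $V_{s'}$ with $s'=t\vert N'$ is mapped into $O$ by $q_b$.  Now $q_b$ identifies $V_s\setminus K_b$ with $q_b(V_s)\setminus Z$.  Hence a meridian $e_{s'}(\{\theta\}\times\partial\Delta)$ of $V_{s'}$ is nullhomotopic in $V_s\setminus K_b$.  By compactness, the nullhomotopy takes place in
\[ Y=V_s\setminus\bigcup_{s''\in b_{N''}}\inte V_{s''} \]
for some $N''>N'$.  But $Y$ is a union of copies of the product of $\T^{n-3}$ with the manifold in (W2), glued along boundary components in the pattern of a finite tree.  All these boundary components are $\pi_1$-injective in the adjacent pieces, so by van Kampen's theorem, they are $\pi_1$-injective in $Y$.  One of them is $\partial V_{s'}$, in which the meridian is essential.  This is a contradiction.
\end{proof}

It remains to verify the hypothesis of Proposition \ref{p:key}.  This is not automatic, since a cell-like image of an ANR need not be an ANR.  We must fill in simplices of all dimensions with a loss of control that does not grow with the dimension.  In \cite{Larusson}, this is done with convex models and a nested sequence of compact sets.  We use convex sets away from $K$.  Near $K$, we use the asphericity of the tori, much as asphericity is used in \cite{Kozlowski-Walsh}.

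\begin{theorem}  \label{t:ANR}
The space $E$ is an ANR.
\end{theorem}

\begin{proof}
Being an ANR is a local property that passes to open subsets.  The open sets $q(Q\times\inte D)$ and $q(Q\times(M\setminus V))$ cover $E$, and the second is homeomorphic to an open subset of $Q\times M$.  So we may replace $M$ by $D$.  Then $X=Q\times D$ is a compact convex subset of a Hilbert space.

By the Dugundji-Lefschetz criterion \cite[Thm.~IV.4.1]{Hu}, \cite[Thm.~5.2.1]{vanMill}, it suffices to find, for each $\epsilon>0$, a number $\delta>0$ with the following property.  If $P$ is a simplicial complex, $P'$ is a subcomplex that includes every vertex, and $\phi:P'\to E$ is a map with $\diam\phi(\sigma\cap P')<\delta$ for all simplices $\sigma$ of $P$, then $\phi$ has an extension to $P$ with $\diam\phi(\sigma)<\epsilon$ for all $\sigma$.

By \eqref{e:small}, there is $N$ such that $\diam q_b(V_s)<\epsilon/2$ for all $b\in B$ and $s\in b_N$.  Since $B_N$ is a manifold, the map $b\mapsto b_N$ extends to a map $x\mapsto x_N$ from an open neighbourhood $U$ of $B$ in $Q$ to $B_N$.  The set
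\[ \Omega=\{(x,y)\in U\times D:y\in\inte V_s\text{ for some } s\in x_N\} \]
is an open neighbourhood of $K$ in $X$.  If $O\subset U$ is open and convex, we call each component of $\Omega\cap(O\times D)$ a \emph{tube over} $O$.  The elements of $x_N$ can be labelled continuously over $O$, so a tube is homeomorphic over $O$ to $O\times\inte V$.  A tube is also a union of fibres of $q$, because the fibres are connected and $K\subset\Omega$.  By Theorem \ref{t:cell-like}(i), the image of a tube in $E$ is therefore an open set with $\pi_j=0$ for all $j\geq 2$.

Choose $\eta>0$ so small that the following hold.
\begin{enumerate}
\item[(a)]  The map $q$ takes sets of diameter at most $2\eta$ to sets of diameter less than $\epsilon$.
\item[(b)]  The open $5\eta$-neighbourhood of $K$ in $X$ lies in $\Omega$.
\item[(c)]  For every $b\in B$, the map $q$ takes each tube over the open ball in $Q$ with centre $b$ and radius $5\eta$ to a set of diameter less than $\epsilon$.
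\end{enumerate}
We can achieve (c) because as $\eta\to 0$, such a tube lies in an arbitrarily small neighbourhood of one of the sets $\{b\}\times V_s$, $s\in b_N$, uniformly in $b$.

By compactness, there is $\delta'>0$ such that the preimage of every subset of $E$ of diameter less than $\delta'$ lies within distance $\eta$ of a single fibre of $q$.  Let $P_2$ be the union of $P'$ and the 2-skeleton of $P$.  By Theorem \ref{t:cell-like}(i), the compact space $E$ is locally path connected and locally simply connected.  Hence there is $\delta>0$, independent of $P$ and $P'$, such that every $\phi$ as above extends to $P_2$ with $\diam\phi(\sigma\cap P_2)<\delta'$ for all $\sigma$.

We shall assign to each simplex $\sigma$ of $P$ a set $W_\sigma\subset E$ such that:
\begin{itemize}
\item  $\phi(\sigma\cap P_2)\subset W_\sigma$ and $\diam W_\sigma<\epsilon$,
\item  $\pi_j(W_\sigma)=0$ for all $j\geq 2$,
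\item  $W_\tau\subset W_\sigma$ whenever $\tau$ is a face of $\sigma$.
\end{itemize}
This will finish the proof.  Indeed, we can then extend $\phi$ over the remaining simplices in order of increasing dimension, mapping each $\sigma$ into $W_\sigma$.  At each step $\dim\sigma\geq 3$ and $\phi(\partial\sigma)\subset W_\sigma$, so there is no obstruction.

Let $A_\sigma=q^{-1}(\phi(\sigma\cap P_2))$, and let $H_\sigma$ be the closed convex hull of $A_\sigma$ in $X$.  These sets are nonempty and increase with $\sigma$.  Call $\sigma$ \emph{plain} if $\diam H_\sigma\leq 2\eta$ and $H_\sigma\cap K=\varnothing$.  In that case, let $W_\sigma=q(H_\sigma)$.  This set is homeomorphic to $H_\sigma$, so it is contractible, and its diameter is less than $\epsilon$ by (a).  Every face $\tau$ of a plain simplex $\sigma$ is plain, with $W_\tau\subset W_\sigma$.

Suppose that $\sigma$ is not plain.  Then $A_\sigma$ lies within $2\eta$ of $\{b\}\times V_t$ for some $(b,t)\in C$.  To see this, recall that $A_\sigma$ lies within $\eta$ of a fibre of $q$.  Either that fibre has the form $\{b\}\times V_t$, or it is a point, in which case $\diam H_\sigma\leq 2\eta$ and $H_\sigma$ must meet $K$.

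The open $5\eta$-neighbourhood of $\{b\}\times V_t$ is connected, so by (b), it lies in a single tube $\Theta$ over the ball with centre $b$ and radius $5\eta$.  Let $O_\sigma$ be the open $\eta$-neighbourhood in $Q$ of the projection of $H_\sigma$.  It is a convex subset of that ball.  The part $\Theta_\sigma$ of $\Theta$ over $O_\sigma$ is the unique tube over $O_\sigma$ that contains $A_\sigma$.  Let $W_\sigma=q(\Theta_\sigma)$.  The first two requirements hold by (c) and our remarks on tubes.

Finally, let $\tau$ be a face of this simplex $\sigma$.  If $\tau$ is plain, then $H_\tau$ lies over $O_\sigma$ and within $4\eta$ of $\{b\}\times V_t$, so $H_\tau\subset\Theta_\sigma$.  If $\tau$ is not plain, then $O_\tau\subset O_\sigma$, and $\Theta_\tau$ is a connected subset of $\Omega\cap(O_\sigma\times D)$ that meets $A_\sigma$, so $\Theta_\tau\subset\Theta_\sigma$.  In both cases, $W_\tau\subset W_\sigma$.
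\end{proof}

We can now prove Theorem \ref{t:main}.  By Theorem \ref{t:ANR} and Proposition \ref{p:key}, $p:E\to Q$ is a Hurewicz fibration.  It has properties (ii) and (iii) by Propositions \ref{p:fibres} and \ref{p:not-trivial}.  All three properties pass to $p\times\id_Q:E\times Q\to Q\times Q$, whose restriction over $Q\times\{0\}$ is $p$.  By Theorem \ref{t:cell-like}(iii), there is a homeomorphism $h:Q\times M\times Q\to E\times Q$ as close as we like to $q\times\id_Q$.  Then $(p\times\id_Q)\circ h$ is close to the projection onto $Q\times Q$, and $Q\times Q$ is homeomorphic to $Q$.  This completes the proof.

\begin{remark}  \label{r:final}
(a)  It matters that our chains have exactly two links.  Rotating a chain contributes one parameter, and asking that a function take the same value on both links imposes one equation.  This is why $\xi$ has the same rank as the dimension of $B_N$ in the proof of Proposition \ref{p:Borsuk-Ulam}.  The longer chains of Antoine's necklace are easier to shrink, but they would give too many equations.

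(b)  The construction says nothing about surfaces, in which every Cantor set is tame.  We also do not know whether our fibration becomes a bundle when its fibres are multiplied by a circle.
\end{remark}

\end{document}
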